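\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cone}{\mathcal C}
\title[Query tails without a range restriction]{Dice enterprises without a range restriction: uniform query tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A dice enterprise converts rolls of a die with unknown probabilities $p$ into a bit with expectation $f(p)$. For targets with values in $(0,1)$, Taylor showed that the number of rolls can have uniform tail $O(n^{-q})$ exactly when $f$ has polynomial approximation error $O(k^{-2q})$. We remove the range restriction. For noninteger $q$ and arbitrary $f$ with values in $[0,1]$, the approximation rate must be supplemented by a Harnack inequality and a sign condition, imposed on $f$, on $1-f$, and on their derivatives at the boundary of the simplex. For a single coin we obtain a criterion of this kind at every $q>0$. For every die and every $q>0$, an explicit recursion on Bernstein coefficients decides attainability, and oblivious enterprises attain every attainable exponent. The new conditions matter even for polynomial targets, whose best exponent can be $3/2,4/3,5/4,\ldots$.
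\end{abstract}
\maketitle

\section{Introduction and main results}

Suppose that we may roll a die with unknown outcome probabilities $p$, and may also flip a fair coin. A procedure that returns a bit with expectation exactly $f(p)$ is a \emph{dice enterprise} for $f$ \cite{morina}. When the die has two outcomes, it is a \emph{Bernoulli factory}. Taylor \cite[Theorem 1.1]{taylor} proved that a continuous $f$ with values in $(0,1)$ has an enterprise whose number of rolls has uniform tail $O(n^{-q})$ if and only if polynomials of degree $k$ approximate $f$ with error $O(k^{-2q})$.

The range restriction excludes targets as simple as $p_1$ and $\sqrt{p_1}$. One might hope that it could be replaced by the assumption that $f$ has some enterprise. This fails for every $q$. What is needed is a quantitative limit on how $f$ may approach $0$ and $1$, and we identify that limit.

\subsection*{Setting}
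Fix $m\geq1$, and let $\Delta=\{p\in[0,1]^{m+1}:p_0+\cdots+p_m=1\}$. Write $\|\cdot\|$ for the uniform norm on $\Delta$, and $E_k(g)$ for the distance from $g$ to the polynomials of degree at most $k$. We use the model of \cite{taylor}. An enterprise is a decision tree, not necessarily computable, that halts almost surely for every $p\in\Delta$. Its output is $Y$ and its number of rolls is $N$; fair flips are free. It is \emph{oblivious} if $N$ is drawn before the first roll. We say that $f$ \emph{attains} $q$ if some enterprise for $f$ satisfies
\[
\sup_{p\in\Delta}\PP_p(N>n)=O((1+n)^{-q}).
\]

Let $\KL(x\|y)=\sum_lx_l\log(x_l/y_l)$. For real $\nu\geq1$, call $x\in\Delta$ \emph{$\nu$-regular} if its nonzero coordinates are at least $1/\nu$. A function $h\geq0$ on a face of $\Delta$ has the \emph{Harnack property} $H_s$ if, for some $C\geq1$,
\begin{equation}\label{harnack}
h(x)\leq C\bigl(e^{C\nu\KL(x\|y)}h(y)+\nu^{-s}\bigr)
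\end{equation}
whenever $x,y$ lie in that face, $x$ is $\nu$-regular, and $\KL(x\|y)<\infty$. This property is preserved by maxima, by minima, and by passing to a comparable function. Also, $h$ has $H_s$ if and only if $h^{1/s}$ has $H_1$.

For $g:\Delta\to\mathbb R$ and $\alpha\in\mathbb N_0^{m+1}$, let $D^\alpha g$ be the restriction to $\Delta$ of $\partial^\alpha[g(x/|x|)]$, where $|x|=\sum_lx_l$. If $E_k(g)=O(k^{-2q})$, these derivatives are continuous on $\Delta$ for $|\alpha|<q$ (Section~\ref{setup}). For such $\alpha$, put
\[
\Delta_\alpha=\{x\in\Delta:x_l=0\text{ whenever }\alpha_l>0\},
\qquad
W_\alpha=\max_{\beta\leq\alpha}|D^\beta g|^{1/(q-|\beta|)}.
\]
Here $\beta\leq\alpha$ is meant coordinatewise, and $\beta<\alpha$ adds that $\beta\neq\alpha$. Call $g\geq0$ \emph{$q$-admissible} if the following hold:
\begin{enumerate}
\item[(E)] $E_k(g)=O(k^{-2q})$.
\item[(H)] For $|\alpha|<q$, the function $W_\alpha$ has property $H_1$ on $\Delta_\alpha$.
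\item[(S)] For $0<|\alpha|<q$, we have $D^\alpha g\geq-C\max_{\beta<\alpha}W_\beta^{\,q-|\alpha|}$ on $\Delta_\alpha$, for some $C$.
\end{enumerate}

\emph{Conventions.} Constants, including those in $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on $m$, $q$ and the target. Other dependence is indicated where it matters. We identify $t\in[0,1]$ with $(1-t,t)$.

\begin{theorem}[Uniform tails for arbitrary targets]\label{main}
Let $q>0$ be a noninteger, and let $f:\Delta\to[0,1]$. The following are equivalent:
\begin{enumerate}
\item[(i)] The target $f$ attains $q$.
\item[(ii)] Both $f$ and $1-f$ are $q$-admissible.
\end{enumerate}
When they hold, $q$ is attained by an oblivious enterprise. The implication \textup{(i)}$\Rightarrow$\textup{(ii)} is also valid for integer $q$.
\end{theorem}

The attainable exponents form an interval, so the theorem determines their supremum for every target. If $g$ is strictly positive and satisfies (E), then $W_\alpha\asymp1$, so (H) and (S) are automatic and we recover Taylor's criterion. For $q\leq1$, admissibility consists of (E) and property $H_q$ for $g$ itself.

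\begin{example}
For a three-sided die and an integer $k\geq3$, let
\[
f_k(p)=\tfrac13\bigl((p_1-p_2)^2+(p_1+p_2)^k\bigr).
\]
This polynomial satisfies (E) for every $q$, and it vanishes only at one vertex. Yet it attains $q$ if and only if $q\leq k/(k-1)$. We verify this in Section~\ref{consequences}.
\end{example}

\subsection*{Integer exponents}
For a coin, the conditions on derivatives are automatic. At integer exponents one further condition appears at the endpoints.

\begin{theorem}[A single coin]\label{coin}
Let $q>0$. A function $f:[0,1]\to[0,1]$ attains $q$ if and only if the following hold:
\begin{enumerate}
\item[(a)] $E_k(f)=O(k^{-2q})$, and both $f$ and $1-f$ have property $H_q$.
\item[(b)] If $q$ is an integer, and $g(t)$ is one of $f(t)$, $1-f(t)$, $f(1-t)$, $1-f(1-t)$ with $g(t)=o(t^{q-1})$ as $t\downarrow0$, then for some $C$,
\[
g(x)/x^q\leq g(y)/y^q+C\qquad(0<y\leq x\leq1).
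\]
\end{enumerate}
\end{theorem}

The next criterion covers all dice and all exponents. Let $R_j$ be a best approximant to $g$ of degree $k_j=\lfloor\kappa2^{j/2}\rfloor$, where $\kappa>0$ depends only on $m$ and is fixed in Section~\ref{setup}. Given $K>0$, put $G_{-1}=0$. Let $G_j$ be the polynomial whose Bernstein coefficients of degree $2^j$ are the entrywise maxima of those of
\begin{equation}\label{recursion}
G_{j-1}\qquad\text{and}\qquad R_j-K2^{-qj}.
\end{equation}

\begin{theorem}[All exponents]\label{all}
Let $q>0$ and $f:\Delta\to[0,1]$. The following are equivalent:
\begin{enumerate}
\item[(i)] The target $f$ attains $q$.
\item[(ii)] An oblivious enterprise for $f$ attains $q$.
\item[(iii)] $E_k(f)=O(k^{-2q})$, and for each $g\in\{f,1-f\}$ there is $K$ such that $G_j\leq g$ on $\Delta$ for all $j$.
\end{enumerate}
\end{theorem}

When $q$ is an integer and $m\geq2$, this is the only exact criterion we prove. We do not obtain a description by pointwise inequalities like those of Theorem~\ref{main} in that case.

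\subsection*{Relation to earlier work}
Keane and O'Brien \cite{keane} settled existence for a coin, and Paes Leme and Schneider \cite{multi} settled it on the closed hypercube. Their criteria bound $f$ and $1-f$ below by monomials and do not characterize running times. Since $e^{-\nu\KL(x\|y)}$ is a multiple of $\prod_ly_l^{\nu x_l}$, inequality \eqref{harnack} can be read as a version of those bounds at every scale.

Nacu and Peres \cite{nacu} recast simulation as approximation by Bernstein polynomials with monotone coefficients. Holtz, Nazarov, and Peres \cite{holtz} expressed this through positive series, and characterized noninteger H\"older classes by bias-dependent tails. That theorem, the nonadaptive factories of Koskela et al.\ \cite{koskela}, and Taylor's equivalence all concern $(0,1)$-valued targets. We rely on three lemmas from \cite{taylor}, and Proposition~\ref{series} adapts the mixture construction of that paper.

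Bounding derivatives by fractional powers of a nonnegative function is the flatness condition of Ray and Schmidt-Hieber \cite{ray}, and the $W_\alpha$ are scale functions of that kind. The expansion in Lemma~\ref{local} is iterated bootstrap bias correction; see Jiao and Han \cite{jiao}. The recursion \eqref{recursion} is a Snell envelope. Castle, Powers, and Reznick \cite{castle} characterized the polynomials with nonnegative Bernstein coefficients in some degree. Paes Leme and Schneider \cite{automata} used a cusp like that of $f_3$ to obstruct simulation by finite automata.

\subsection*{Outline}
Section~\ref{setup} reduces the problem to positive series. Section~\ref{construction} constructs such a series for an admissible function, and Section~\ref{necessity} proves the converse. Section~\ref{integers} treats integer exponents. Sections~\ref{dice} and~\ref{consequences} cover multiple dice, smoothness consequences, and examples.

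\section{Bernstein representations and positive series}\label{setup}

Put $n_j=2^j$ and $\eps_j=n_j^{-q}$. For a polynomial $P$ of degree at most $n$, write
\[
P(p)=\sum_{|a|=n}P[a]\binom nap^a,
\]
and let $\mathcal P_n^+$ be the set of such $P$ with all $P[a]\geq0$. Thus $P(p)=\E P[X]$, where $X$ is multinomial with parameters $(n,p)$. If $|z|\geq n$, then $P[z]=\E P[Z]$, where $Z$ is a \emph{subsample} of $z$ of size $n$: the count vector of $n$ draws without replacement from an urn with composition $z$. A polynomial with degree-$n$ coefficients in $[0,1]$ is realized by rolling $n$ times and returning $1$ with probability $P[X]$. The Bernstein operator is $B_nh(p)=\E h(X/n)$.

\begin{lemma}[{Taylor \cite[Lemmas 3.1, 4.2 and 4.1]{taylor}}]\label{known}\leavevmode
\begin{enumerate}
\item[(a)] There is $C_m\geq2$ such that $B_n$ preserves the polynomials of degree at most $k$, and $\|I-B_n\|\leq C_mk^2/n$ on that space. If $C_mk^2/n\leq1/2$, then $\|B_n^{-1}\|\leq2$ there, and $P[a]=(B_n^{-1}P)(a/n)$ for $|a|=n$.
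\item[(b)] For integers $r,n,k\geq1$ and $P\in\mathcal P_n^+$, we have $E_k(P)\lesssim_r\|P\|\min\{1,(\sqrt n/k)^r\}$.
\item[(c)] For any enterprise, $p\mapsto\PP_p(Y=1,\ n'\leq N\leq n)$ belongs to $\mathcal P_n^+$.
\end{enumerate}
\end{lemma}

We take $\kappa=(4C_m)^{-1/2}$. Then a polynomial $P$ of degree at most $k_j$ satisfies $|P[a]|\leq2\|P\|$ whenever $|a|\geq n_j/2$.

\subsection*{Subsamples}
Let $\psi(k,t)=k\log(k/t)-k+t\geq0$, with $\psi(0,t)=t$. For $a\neq0$, $x\in\Delta$ and $u>0$,
\begin{equation}\label{psi}
|a|\KL\bigl(a/|a|\,\big\|\,x\bigr)=\sum_l\psi(a_l,ux_l)-\psi(|a|,u)\leq\sum_l\psi(a_l,ux_l).
\end{equation}
Let $d(x,y)$ be the spherical distance between the unit vectors $\sqrt x$ and $\sqrt y$. Then $d(x,y)^2\lesssim\KL(x\|y)$ and $d(x,y)^2\lesssim\sum_l|x_l-y_l|$.

\begin{lemma}[Subsample bounds]\label{subsample}
Let $x=z/|z|$ and $1\leq n\leq|z|/2$. The law of a subsample of $z$ of size $n$ is at most a constant times the multinomial law with parameters $(n,x)$. If $Z$ is such a subsample, or is multinomial with any parameters $(n,x)$, then $\Xi=n\KL(Z/n\|x)$ satisfies
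\[
\PP(\Xi>t)\lesssim e^{-t/(m+1)}.
\]
\end{lemma}

\begin{proof}
Let $\pi_n$ be the multinomial mass function with parameters $(n,x)$. The subsample equals $a$ with probability $\pi_n(a)\pi_{|z|-n}(z-a)/\pi_{|z|}(z)$. Write the multinomial law as that of independent Poisson variables conditioned on their sum. Stirling's formula then gives
\begin{equation}\label{stirling}
\max_b\pi_{|z|-n}(b)\lesssim|z|^{1/2}\prod_l(1+z_l)^{-1/2}\asymp\pi_{|z|}(z),
\end{equation}
which proves the first claim. In the multinomial case, $\Xi=\sum_l\psi(Z_l,nx_l)$, and by Chernoff's bound each term exceeds $t$ with probability at most $2e^{-t}$.
\end{proof}

\subsection*{Derivatives}
The derivative of $P$ along $e_l-p$ has degree at most $\deg P$. Markov's inequality, on the chord from $e_l$ through $p$, bounds it by $2(\deg P)^2\|P\|$. By Euler's identity, $D^{\alpha+e_l}P$ is this derivative of $D^\alpha P$, minus $|\alpha|D^\alpha P$. Hence $D^\alpha$ does not raise degree. If $g$ satisfies (E), then $Q_j=R_j-R_{j-1}$, with $R_{-1}=0$, satisfies
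\begin{equation}\label{markov}
\|D^\beta Q_j\|\lesssim_\beta n_j^{|\beta|-q}.
\end{equation}
For $|\beta|<q$, it follows that $D^\beta g$ is continuous and $\|D^\beta g-D^\beta R_j\|\lesssim n_j^{|\beta|-q}$. For $|\beta|>q$, it follows that $\|D^\beta R_j\|\lesssim_\beta n_j^{|\beta|-q}$.

Fix a representation degree $n$ for $P$, and let $P^\alpha$ have coefficients $P^\alpha[a]=P[\alpha+a]$ for $|a|=n-|\alpha|$. The form $\widetilde P(x)=|x|^nP(x/|x|)$ satisfies $\partial^\alpha\widetilde P=(n)_{|\alpha|}P^\alpha$ on $\Delta$, where $(n)_k$ is the falling factorial. Leibniz's rule, applied to $|x|^{-n}\widetilde P(x)$ and to $|x|^nP(x/|x|)$, gives
\begin{gather}
\bigl|D^\alpha P-(n)_{|\alpha|}P^\alpha\bigr|\lesssim_\alpha n^{|\alpha|}\sum_{\beta<\alpha}|P^\beta|,\label{leibniz1}\\
P[\alpha+a]=\sum_{\beta\leq\alpha}\binom\alpha\beta\frac{(D^\beta P)[a]}{(|a|+1)\cdots(|a|+|\beta|)}\qquad(|a|\geq\deg P).\label{leibniz2}
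\end{gather}

\subsection*{Positive series}
Let $\cone_q$ be the cone of functions $g=\sum_{j\geq0}\Pi_j$ with $\Pi_j\in\mathcal P_{n_j}^+$ and $\|\Pi_j\|\lesssim\eps_j$. By Lemma~\ref{subsample}, $\Pi_j[z]\lesssim\|\Pi_j\|$ when $|z|=2n_j$. After shifting the index, we therefore always assume that $\Pi_j=0$ unless $n_j\geq2q$, and that
\[
0\leq\Pi_j[a]\lesssim\eps_j\qquad(|a|=n_j).
\]
Summing Lemma~\ref{known}(b), with $r>2q$, shows that every $g\in\cone_q$ satisfies (E).

The polynomials of \eqref{recursion} satisfy $G_j-G_{j-1}\in\mathcal P_{n_j}^+$. Under (E), they also satisfy $G_j\geq g-O(\eps_j)$. Consequently,
\begin{equation}\label{greedy}
\text{(E) and }G_j\leq g\text{ for all }j\quad\Longrightarrow\quad g\in\cone_q.
\end{equation}

\begin{proposition}[Positive series give an oblivious tail]\label{series}
For any $q>0$, the target $f$ attains $q$ if and only if $f\in\cone_q$ and $1-f\in\cone_q$. In that case an oblivious enterprise attains $q$.
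\end{proposition}

\begin{proof}
If $f$ attains $q$, split each of the events $Y=1$ and $Y=0$ according to the dyadic range of $N$, and apply Lemma~\ref{known}(c).

Conversely, let $f=\sum_j\Pi_j^{(1)}$ and $1-f=\sum_j\Pi_j^{(0)}$, where the $j$th blocks have coefficients in $[0,w_j]$ with $w_j=C\eps_j$. Say that $a$ has \emph{type $i$} if $p^a$ is divisible by a monomial occurring in some $\Pi_j^{(i)}$. At each vertex $e_l$ some block is positive, so it contains a power of $p_l$. Hence there is $n$ such that every $a$ with $|a|=n$ has at least one type. Let $U$ have degree-$n$ coefficient $1$ at vectors of type $1$, and $0$ elsewhere.

Write $P\succeq P'$ if $P-P'$ has nonnegative coefficients in some degree. Put
\[
S_i=\sum_{j\leq J}\Pi_j^{(i)},\qquad T=1-S_0-S_1,\qquad w=\sum_{j>J}w_j.
\]
If $b\leq a$, then $p^b\succeq p^a$. Since $U$ and $1-U$ have finitely many monomials, for large $J$ we have $w<1$, $S_1\succeq2wU$ and $S_0\succeq2w(1-U)$. The polynomial $T+w$ is strictly positive, so $T+w\succeq0$ by Lemma~\ref{known}(a). For $j>J$, define
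\[
V_j=U(w_j-\Pi_j^{(0)})+(1-U)\Pi_j^{(1)},\quad\text{so that}\quad
w_j-V_j=U\Pi_j^{(0)}+(1-U)(w_j-\Pi_j^{(1)}).
\]
Thus $V_j/w_j$ has coefficients in $[0,1]$ in degree $n+n_j$. The remainder $V=f-\sum_{j>J}V_j$ satisfies
\[
V=(S_1-2wU)+U(T+w),\qquad
1-w-V=(S_0-2w(1-U))+(1-U)(T+w).
\]
So $V/(1-w)$ is a polynomial with coefficients in $[0,1]$ in some degree. Realize $V_j/w_j$ with probability $w_j$, and $V/(1-w)$ with probability $1-w$. This enterprise is oblivious and attains $q$.
\end{proof}

\section{From admissibility to a positive series}\label{construction}

In this section $g$ is $q$-admissible. We assume either that $q$ is not an integer, or that $m=1$ and
\begin{equation}\label{top}
|D^\beta R_j(x)|\lesssim\Bigl(1+n_j\max_{\gamma<\beta}W_\gamma(x)\Bigr)^{1/2}
\qquad(|\beta|=q,\ x\in\Delta_\beta).
\end{equation}
The second case is needed only for Theorem~\ref{coin}. Fix an integer $r>2q$, and write $c_j(z)=R_j[z]$ for $|z|=n_j$.

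By \eqref{greedy}, we must show that the recursion never overshoots $g$. There are two mechanisms. If $c_j(z)$ is much larger than $\eps_j$, then halving the sample increases its second moment by a factor less than $2^q$, while $\eps_j$ increases by the factor $2^q$. If $c_j(z)$ is small, then the Harnack property makes it very unlikely that any subsample has a large coefficient.

\subsection{Local estimates}

\begin{lemma}[Coefficients near a regular point]\label{local}
Let $|\beta|<q$ and $s=q-|\beta|$, and let $x\in\Delta_\beta$ be $\nu$-regular. Suppose that $\supp a\subseteq\supp x$ and $n_i/2\leq|a|\leq n_i$. With $t=\sqrt\nu\,(d(x,a/|a|)+n_i^{-1/2})$,
\[
\bigl|(D^\beta R_i)[a]-D^\beta g(x)\bigr|\lesssim(W_\beta(x)+1/\nu)^s(t+t^r)+\nu^{-s}.
\]
\end{lemma}

\begin{proof}
Put $h=D^\beta g$ and $b=(W_\beta(x)+1/\nu)^s$, and let $\Gamma$ be the smallest face containing $x$. Suppose that $y\in\Gamma$ and $d(x,y)\leq\frac12\nu^{-1/2}$. Then $|\sqrt{y_l}-\sqrt{x_l}|\leq\frac12\sqrt{x_l}$ for all $l$. So $y$ is $4\nu$-regular, and $\KL(y\|x)\leq\sum_{l\in\supp x}(y_l-x_l)^2/x_l\leq2/\nu$. Condition (H), with the roles of $x$ and $y$ exchanged, gives $|h(y)|\lesssim b$.

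Choose $j$ with $n_j\leq\nu<2n_j$, so that $\|h-D^\beta R_j\|\lesssim\nu^{-s}$. Let $u(\theta)$ be a unit-speed great circle in the linear span of $\Gamma$, with $u(0)=\sqrt x$. Put $\phi(\theta)=D^\beta R_j(u(\theta)^2)$, the square being coordinatewise. The contribution of $Q_k$ to $\phi$ is a trigonometric polynomial of degree at most $\sqrt{n_k}$. Bernstein's inequality and \eqref{markov} give
\[
|\phi^{(r)}|\lesssim\sum_{k\leq j}n_k^{r/2-s}\lesssim\nu^{r/2-s}.
\]
Also $|\phi|\lesssim b$ for $|\theta|\leq\frac12\nu^{-1/2}$. The Taylor polynomial of $\phi$ of degree $r-1$ is therefore $O(b)$ on that interval, whence $|\phi^{(k)}(0)|\lesssim b\nu^{k/2}$ for $k<r$. Taylor's formula now gives, for all $y\in\Gamma$,
\begin{equation}\label{oscillation}
|h(y)-h(x)|\lesssim b(\tau+\tau^r)+\nu^{-s},\qquad\tau=\sqrt\nu\,d(x,y).
\end{equation}

Let $n=|a|$ and $P=D^\beta R_i$. By Lemma~\ref{known}(a) and \eqref{markov},
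\[
\|(I-B_n)^rP\|\lesssim\sum_{k\leq i}(n_k/n_i)^rn_k^{-s}\lesssim n_i^{-s}.
\]
Since $B_n^{-1}=\sum_{k<r}(I-B_n)^k+B_n^{-1}(I-B_n)^r$ and $\|P-h\|\lesssim n_i^{-s}$,
\[
P[a]=\sum_{k<r}(I-B_n)^kh(a/n)+O(n_i^{-s}).
\]
The sum is a fixed linear combination, with weights adding to one, of the numbers $\E h(X_k)$ for $k<r$. Here $X_k\in\Gamma$ arises from $a/n$ by $k$ rounds of multinomial resampling. Lemma~\ref{subsample} gives $\E\,d(X_k,a/n)^r\lesssim n^{-r/2}$. Apply \eqref{oscillation}, and note that $n_i^{-s}\leq\nu^{-s}(1+t^r)$.
\end{proof}

Let $x,\nu,a,t$ be as in the lemma, with $x\in\Delta_\alpha$ and $|\alpha+a|=n_i$, where $|\alpha|$ is now unrestricted. Put
\[
w=1/\nu+\max\{W_\beta(x):\beta\leq\alpha,\ |\beta|<q\}.
\]
In \eqref{leibniz2}, bound the terms with $|\beta|<q$ by Lemma~\ref{local}, and those with $|\beta|>q$ by \eqref{markov}. Terms with $|\beta|=q$ occur only when $m=1$. Then $x$ is a vertex, $(D^\beta R_i)[a]=D^\beta R_i(x)$, and \eqref{top} applies. We obtain
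\begin{equation}\label{growth}
|c_i(\alpha+a)|\lesssim_{|\alpha|}(w+1/n_i)^q(1+t)^r.
\end{equation}

\subsection{Large and small coefficients}
Given $\lambda\geq1$ and $|z|=n_j$, write $z=\alpha+a$, where $\alpha$ retains the entries of $z$ smaller than $\lambda$ and $a$ retains the others. For large $j$, the point $x=a/|a|$ is defined, lies in $\Delta_\alpha$, and is $(n_j/\lambda)$-regular. Let $Z_i$ denote a subsample of $z$ of size $n_i$.

\begin{lemma}[One halving]\label{halving}
There are $\lambda\geq1$, $\theta<1$ and $C$ such that the following hold for all sufficiently large $M$.
\begin{enumerate}
\item[(a)] Always $c_j(z)\geq-C\eps_j$.
\item[(b)] If $c_j(z)\geq M\eps_j$, then $j\geq1$ and $\E\,c_{j-1}(Z_{j-1})^2\leq\theta2^qc_j(z)^2$.
\item[(c)] If $c_j(z)\leq2M\eps_j$ and $j$ is large, then $W_\beta(x)\lesssim_M1/n_j$ for all $\beta\leq\alpha$ with $|\beta|<q$.
\end{enumerate}
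\end{lemma}

\begin{proof}
Finitely many $j$ are handled by enlarging $C$ and $M$, so assume that $n_j$ is large compared with $\lambda^2$. Put
\[
b_\beta=n_j^{-|\beta|}|D^\beta g(x)|,\qquad
\mu=\sum_{\beta\leq\alpha,\,|\beta|<q}\binom\alpha\beta b_\beta,\qquad
\omega=\eps_j(1+\mu/\eps_j)^{q/(q+1)}.
\]
For $\gamma<\beta\leq\alpha$ with $|\beta|<q$,
\[
n_j^{-|\beta|}|D^\gamma g(x)|^{\frac{q-|\beta|}{q-|\gamma|}}
=\eps_j(b_\gamma/\eps_j)^{\frac{q-|\beta|}{q-|\gamma|}}\leq\omega.
\]
Hence $n_j^{-|\beta|}W_\beta(x)^{q-|\beta|}\leq b_\beta+\omega$. By (S), also $n_j^{-|\beta|}D^\beta g(x)=b_\beta+O(\omega)$.

Write $Z_{j-1}=A+Z'$ with $A\leq\alpha$ and $Z'\leq a$, and let $\Xi$ be as in Lemma~\ref{subsample}. By \eqref{psi}, $|Z'|\KL(Z'/|Z'|\,\|\,x)\leq\Xi$. Apply Lemma~\ref{local} to $Z'$, with $\nu=n_j/\lambda$ and thus $t\lesssim\lambda^{-1/2}(1+\Xi)^{1/2}$. For $|\beta|<q$ this gives
\[
\bigl|n_j^{-|\beta|}(D^\beta R_{j-1})[Z']-b_\beta\bigr|\lesssim(\lambda^{-1/2}b_\beta+C_\lambda\omega)(1+\Xi)^r,
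\]
with an implicit constant independent of $\lambda$. The corresponding denominators in \eqref{leibniz2} equal $(n_j/2)^{|\beta|}(1+O(1/\lambda))$. The terms with $|\beta|\geq q$ contribute $O_\lambda(\omega)$, by \eqref{markov} and \eqref{top}. Therefore
\[
|c_{j-1}(Z_{j-1})-V|\lesssim(\lambda^{-1/2}\mu+C_\lambda\omega)(1+\Xi)^r,\qquad
V=\sum_{\beta\leq\alpha,\,|\beta|<q}\binom A\beta2^{|\beta|}b_\beta.
\]
The same computation without subsampling gives $|c_j(z)-\mu|\lesssim\lambda^{-1/2}\mu+C_\lambda\omega$.

Let $q_0=\lceil q\rceil-1$. Then $0\leq V\leq2^{q_0}\mu$. Since $\E\binom A\beta\leq2^{-|\beta|}\binom\alpha\beta$, we have $\E V\leq\mu$, and hence $\E V^2\leq2^{q_0}\mu^2$. Given $\eta>0$, first take $\lambda$ large, and then use that $\omega$ grows sublinearly in $\mu$. This yields
\[
|c_j(z)-\mu|\leq\eta\mu+C_\eta\eps_j,\qquad
\bigl(\E\,c_{j-1}(Z_{j-1})^2\bigr)^{1/2}\leq(2^{q_0/2}+\eta)\mu+C_\eta\eps_j.
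\]
As $q_0<q$, all three claims follow once $\eta$ is small.
\end{proof}

From now on $\lambda$ is fixed.

\begin{lemma}[Subsamples of a small coefficient]\label{small}
For every large $M$ there is $K\geq2M$ such that $c_j(z)\leq2M\eps_j$ implies
\[
\sum_{i\leq j}\E\bigl(c_i(Z_i)-K\eps_i\bigr)_+\leq\eps_j.
\]
\end{lemma}

\begin{proof}
Constants may depend on $M$, and $K$ is chosen last. The term $i=j$ vanishes, and for large $K$ so do the terms with $i$ below any fixed bound. We may therefore assume that $i<j$ and that $i$ is large. Put $Z=Z_i$, $\rho=n_i/n_j$ and $\Xi=\sum_l\psi(Z_l,\rho z_l)$.

\emph{Projection to faces.} For $\lambda/n_j\leq\tau\leq1/(2m+2)$, let $S(\tau)=\{l:z_l<\tau n_j\}$. Let $y(\tau)\in\Delta$ be obtained from $z$ by setting the entries in $S(\tau)$ to zero and normalizing. It is $(1/\tau)$-regular. We claim that
\begin{equation}\label{projection}
W_\beta(y(\tau))\lesssim\tau\qquad\text{if }\beta\leq z,\ \supp\beta\subseteq S(\tau),\ |\beta|<q.
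\end{equation}
At $\tau=\lambda/n_j$ this is Lemma~\ref{halving}(c). As $\tau$ increases, $y(\tau)$ changes at most $m$ times, so it suffices to treat one change. Suppose that \eqref{projection} holds for $y=y(\tau)$, and that $y$ is replaced by $y'$ just after $\tau$. Then $d(y,y')\lesssim\sqrt\tau$. Choose $k$ with $n_k\asymp1/\tau$ and $n_k\geq2q$. For each $\beta$ allowed at $y'$, \eqref{leibniz1} gives
\[
|D^\beta R_k(y')|\lesssim n_k^{|\beta|}\sum_{\gamma\leq\beta}\E|c_k(\gamma+X_\gamma)|,
\]
where $X_\gamma$ is multinomial with parameters $(n_k-|\gamma|,y')$. Split $\gamma+X_\gamma$ into its parts on and off $S(\tau)$, and apply \eqref{growth} at $y$ with $\nu=1/\tau$. The resulting $t$ has bounded moments by Lemma~\ref{subsample}, so each expectation is $O(\tau^q)$. Thus $|D^\beta g(y')|\lesssim\tau^{q-|\beta|}$, which proves the claim.

\emph{A crude bound.} Apply \eqref{growth} at $y(\lambda/n_j)$ with $\nu=n_j/\lambda$. By \eqref{psi}, $t\lesssim\rho^{-1/2}(1+\Xi)^{1/2}$, so
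\begin{equation}\label{crude}
|c_i(Z)|\lesssim\eps_i\rho^{-r}(1+\Xi)^r.
\end{equation}

\emph{Moderate deviations.} We show that for every $\Lambda\geq1$ there is $K$ such that
\begin{equation}\label{moderate}
\Xi\leq\Lambda\log(1/\rho)\quad\Longrightarrow\quad c_i(Z)\leq K\eps_i.
\end{equation}
By \eqref{crude}, we may assume that $\rho$ is smaller than any fixed constant. Let $C_*$ be a constant valid throughout (H), and put $L=2(m+1)C_*$. The $m+2$ intervals $[\rho^\sigma,\rho^{\sigma/L})$, for $\sigma=\frac12L^{-k}$ with $0\leq k\leq m+1$, are disjoint. Choose one containing none of the numbers $\rho z_l$. Put $\tau=\rho^\sigma/n_i$, $S=S(\tau)$ and $y=y(\tau)$. Then $\rho z_l<\rho^\sigma$ for $l\in S$, and $\rho z_l\geq\rho^{\sigma/L}$ for $l\notin S$.

Write $Z=A+Z'$, where $A$ is the part on $S$. For $l\in S$ we have $\Xi\geq Z_l(\sigma\log(1/\rho)-1)$, so $|A|\lesssim_\Lambda1$. Fix an integer $\lambda'\geq4C_*\Lambda L^{m+1}$. Put $a'_l=\max\{Z_l,\lambda'\}$ for $l\notin S$, and $a'_l=0$ for $l\in S$. The point $x'=a'/|a'|$ has the same support as $y$, and it is $\nu$-regular for $\nu=|a'|/\lambda'$.

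Suppose that $l\notin S$ and $Z_l<\lambda'$. If $\rho z_l\geq\lambda'$, then $\psi(\lambda',\rho z_l)\leq\psi(Z_l,\rho z_l)$. Otherwise $\psi(\lambda',\rho z_l)\leq\lambda'\log(\lambda'\rho^{-\sigma/L})$. So \eqref{psi} and the choices of $L$ and $\lambda'$ give
\[
C_*\nu\KL(x'\|y)\leq\frac{C_*\Xi}{\lambda'}+C_*(m+1)\log(\lambda'\rho^{-\sigma/L})\leq\sigma\log(1/\rho)+O_\Lambda(1).
\]
For $\beta\leq A$ with $|\beta|<q$, condition (H) and \eqref{projection} now give
\[
W_\beta(x')\lesssim_\Lambda\rho^{-\sigma}\tau+1/n_i=2/n_i.
\]
Finally, $d(x',Z'/|Z'|)^2\lesssim\lambda'/n_i$. Applying \eqref{growth} at $x'$ proves \eqref{moderate}.

\emph{Summation.} By \eqref{crude}, \eqref{moderate}, Lemma~\ref{subsample} and the Cauchy--Schwarz inequality,
\[
\E(c_i(Z)-K\eps_i)_+\lesssim\eps_j\,\rho^{\Lambda/(2m+2)-q-r},
\]
with a constant independent of $\Lambda$. Sum over $\rho=\frac12,\frac14,\ldots$ and take $\Lambda$ large.
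\end{proof}

\subsection{Closing the recursion}

\begin{proposition}[Admissibility gives a positive series]\label{sufficient}
Under the assumptions of this section, $g\in\cone_q$.
\end{proposition}

\begin{proof}
Take $M$ large, and take $K$ from Lemma~\ref{small}. We prove by induction on $j$ that
\begin{equation}\label{barrier}
G_j[z]\leq(c_j(z)-M\eps_j)_++\eps_j\qquad(|z|=n_j).
\end{equation}
Suppose first that $c_j(z)\leq2M\eps_j$, which includes the case $j=0$. The recursion gives $G_j[z]\leq G_{j-1}[z]+(c_j(z)-K\eps_j)_+$. Iterating this bounds $G_j[z]$ by the sum in Lemma~\ref{small}, and so by $\eps_j$.

Otherwise, put $u=c_j(z)$, $v=2M\eps_j/u\in(0,1)$ and $X=c_{j-1}(Z_{j-1})$. We have $|\E X-u|=|Q_j[z]|\lesssim\eps_j$. With Lemma~\ref{halving}(a), this gives $\E X_+\leq u+C\eps_j$, where $C$ does not depend on $M$. Moreover,
\[
(X-M\eps_{j-1})_+\leq(1-v)X_++(vX-M\eps_{j-1})_+\leq(1-v)X_++\frac{v^2X^2}{4M\eps_{j-1}}.
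\]
By Lemma~\ref{halving}(b), the last term has expectation at most $\theta M\eps_j$. The induction hypothesis therefore yields
\[
G_{j-1}[z]\leq u-2M\eps_j+\theta M\eps_j+(C+2^q)\eps_j\leq u-M\eps_j,
\]
provided $(1-\theta)M\geq C+2^q$. Since also $u-K\eps_j\leq u-M\eps_j$, this proves \eqref{barrier}.

By \eqref{barrier} and Lemma~\ref{halving}(a), $G_j\leq g+O(\eps_j)$ on $\Delta$. The $G_j$ increase with $j$, so $G_j\leq g$ for all $j$. Now apply \eqref{greedy}.
\end{proof}

\section{From query tails to admissibility}\label{necessity}

The Harnack property comes from a change of measure in each block of a positive series. At a regular point, a short run of rolls rarely has a large likelihood ratio.

\begin{lemma}[Change of measure]\label{change}
For $s>0$, every $h\in\cone_s$ has property $H_s$ on $\Delta$.
\end{lemma}

\begin{proof}
Let $x$ be $\nu$-regular, and put $\Lambda=1+\nu\KL(x\|y)$. For $l\in\supp x$, let $v_l=\log(x_l/y_l)$. Since $\KL(x\|y)=\sum_l\psi(x_l,y_l)$,
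\[
\sum_{l\in\supp x}x_l(v_l-1+e^{-v_l})\leq\KL(x\|y).
\]
The terms are nonnegative and $x_l\geq1/\nu$, so
\begin{equation}\label{ratio}
x_l\leq e^\Lambda y_l\qquad\text{for all }l.
\end{equation}
Also $v^2\leq3\Lambda(v-1+e^{-v})$ for $v\leq\Lambda$. Let $\xi$ take the value $v_l/\Lambda$ with probability $x_l$. Then $\xi\leq1$, $\E\xi\leq1/\nu$ and $\E\xi^2\leq3/\nu$. For $\zeta\geq0$ it follows that
\[
\E e^{\zeta\xi}\leq1+\zeta\E\xi+e^\zeta\E\xi^2\leq1+4e^\zeta/\nu.
\]
For $n\leq\nu$, take $e^\zeta=\nu/n$. Under $x$, the likelihood ratio of $n$ rolls then exceeds $e^{(s+1)\Lambda}$ with probability at most $e^4(n/\nu)^{s+1}$. Hence the blocks of $h$ with $n_j\leq\nu$ satisfy
\[
\Pi_j(x)\leq e^{(s+1)\Lambda}\Pi_j(y)+Cn_j^{-s}(n_j/\nu)^{s+1}.
\]
Sum these bounds. The remaining blocks contribute $O(\nu^{-s})$.
\end{proof}

\begin{proposition}[Positive series are admissible]\label{necessary}
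For every $q>0$, each $g\in\cone_q$ is $q$-admissible.
\end{proposition}

\begin{proof}
Condition (E) was noted in Section~\ref{setup}. Write $g=\sum_j\Pi_j$. For $|\alpha|<q$, put
\[
g_\alpha=\sum_j(n_j)_{|\alpha|}\Pi_j^\alpha\in\cone_{q-|\alpha|},\qquad u_\alpha=g_\alpha^{1/(q-|\alpha|)}.
\]
By Lemma~\ref{change}, $u_\alpha$ has property $H_1$. For $\beta<\alpha$, we have $\Pi_j^\beta\lesssim\min\{n_j^{-q},n_j^{-|\beta|}u_\beta^{q-|\beta|}\}$. Splitting the sum at $n_j=1/u_\beta$ gives
\[
\sum_jn_j^{|\alpha|}\Pi_j^\beta\lesssim u_\beta^{q-|\alpha|}.
\]
By \eqref{leibniz1}, the series for $g$ may be differentiated termwise to all orders below $q$, and
\[
|D^\alpha g-g_\alpha|\lesssim\max_{\beta<\alpha}u_\beta^{q-|\alpha|}\qquad(0<|\alpha|<q).
\]
Induction on $|\alpha|$ gives $W_\alpha\asymp\max_{\beta\leq\alpha}u_\beta$, which implies (H). Since $g_\alpha\geq0$, the last display also implies (S).
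\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Propositions~\ref{series}, \ref{sufficient} and~\ref{necessary}.
\end{proof}

\section{Integer exponents}\label{integers}

\subsection{The recursion is optimal}
To compare \eqref{recursion} with an arbitrary positive series, we need to turn a bound on values into a bound on coefficients.

\begin{lemma}[Interpolation]\label{interpolation}
There are $L\geq1$ and $\chi>0$, depending only on $m$, with the following property. If $P$ has degree-$n$ coefficients in $[-1,1]$ and $\|P\|\leq\delta\leq1$, then $|P[z]|\lesssim\delta^\chi$ whenever $|z|\geq Ln$.
\end{lemma}

\begin{proof}
Let $x=z/|z|$, labelled so that $x_0$ is its largest coordinate. Let $X$ be multinomial with parameters $(n,x)$. For $\theta\in\{0\}\times[-\pi,\pi]^m$, put $v=\sum_lx_l\theta_l^2$ and
\[
u(\zeta)=\E\bigl(P[X]e^{\zeta\langle\theta,X-nx\rangle}\bigr).
\]
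The exponent is $\zeta$ times a sum of $n$ independent bounded centred variables of variance at most $v$. So $|u(\zeta)|\leq e^{Cnv}$ for complex $|\zeta|\leq2$. For real $\zeta$ in this range, exponential tilting writes $u(\zeta)$ as a value of $P$ times $\E e^{\zeta\langle\theta,X-nx\rangle}$, so $|u(\zeta)|\leq\delta e^{Cnv}$. The two-constants theorem on the upper half-disc gives $|u(\mathrm i)|\leq\delta^\chi e^{Cnv}$.

The function $\phi(\theta)=\sum_lx_le^{\mathrm i\theta_l}$ satisfies $1-|\phi|^2\geq2x_0\sum_lx_l(1-\cos\theta_l)\gtrsim v$. In the notation of Lemma~\ref{subsample}, $\pi_{|z|}(z)P[z]=\sum_aP[a]\pi_n(a)\pi_{|z|-n}(z-a)$. For large $L$ and some $c>0$, Fourier inversion gives
\[
\pi_{|z|}(z)|P[z]|\leq\int|u(\mathrm i)|\,|\phi|^{|z|-n}\,d\theta
\leq\delta^\chi\int e^{-c|z|v}\,d\theta\lesssim\delta^\chi\prod_{l\geq1}(1+z_l)^{-1/2}.
\]
By \eqref{stirling}, the last product is $O(\pi_{|z|}(z))$.
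\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Proposition~\ref{series} and \eqref{greedy} give (i)$\Leftrightarrow$(ii) and (iii)$\Rightarrow$(i). It remains to show that $g=\sum_i\Pi_i\in\cone_q$ satisfies $G_j\leq g$ for some $K$.

Fix $\ell$ with $2^\ell\geq L$, fix an integer $r>2q/\chi$, and put $S_j=\sum_{i\leq j-\ell}\Pi_i$. For $i\leq j-\ell$, let $T_i$ be a best approximant to $\Pi_i$ of degree $k_{j-\ell}$. By Lemma~\ref{known}, $\Pi_i-T_i$ has norm $O(\eps_i(n_i/n_j)^{r/2})$, and its coefficients of degree $n_{j-\ell}$ are $O(\eps_i)$. By Lemma~\ref{interpolation}, its coefficients of degree $n_j$ are $O(\eps_i(n_i/n_j)^{r\chi/2})$. These bounds sum to $O(\eps_j)$.

The polynomial $R_j-\sum_iT_i$ has degree at most $k_j$ and norm $O(\eps_j)$, so its coefficients of degree $n_j$ are also $O(\eps_j)$. Hence, for a suitable $K$, we have $R_j[z]-K\eps_j\leq S_j[z]$ whenever $|z|=n_j$. The $S_j$ are nonnegative and increasing coefficientwise, so induction gives $G_j[z]\leq S_j[z]$. Thus $G_j\leq S_j\leq g$.
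\end{proof}

\subsection{A single coin}

\begin{proof}[Proof of Theorem~\ref{coin}]
For $m=1$ and $\alpha\neq0$, the face $\Delta_\alpha$ is empty or a vertex, so (H) is trivial there. Condition (S) at a vertex holds for large $C$ if some lower derivative is nonzero. Otherwise it holds because the first nonzero Taylor coefficient of a nonnegative function is positive. Thus (a) says exactly that $f$ and $1-f$ are $q$-admissible. By Theorem~\ref{main}, we may assume that $q$ is an integer.

\emph{Necessity of \textup{(b)}.} Let $g=\sum_j\Pi_j\in\cone_q$ be $o(t^{q-1})$. No block contains a monomial with fewer than $q$ factors $t$. Let $\delta_j\in[0,C]$ be the coefficient of $t^q(1-t)^{n_j-q}$ in $\Pi_j$. Then $\Pi_j(t)/t^q$ is $\delta_j+O(n_jt)$ when $n_jt\leq1$, and is $O((n_jt)^{-q})$ otherwise. So $g(t)/t^q=\sum_{n_j\leq1/t}\delta_j+O(1)$, which gives (b).

\emph{Sufficiency.} Let $g\in\{f,1-f\}$, and consider the endpoint $0$. If $g$ has a nonzero derivative of order less than $q$ there, then \eqref{top} holds at $0$, since its left side is $O(j+1)$.

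Otherwise $g(t)=o(t^{q-1})$. By Markov's inequality, $R_j^{(k)}(0)=O(n_j^{k-q})$ for $k<q$, and $\|R_j^{(q+1)}\|\lesssim n_j$. Taylor's formula gives
\[
\ell(t):=g(t)/t^q=R_j^{(q)}(0)/q!+O(1)\qquad\text{on }I_j=[1/n_{j+1},1/n_j].
\]
If $\ell$ is bounded, the left side of \eqref{top} is bounded at $0$, and \eqref{top} again holds there.

Suppose that $\ell$ is unbounded, and put $L_j=\max_{i\leq j}\ell(1/n_i)$. By (b) and the last display, $\ell=L_j+O(1)$ on $I_j$. Hence $\delta_j=L_j-L_{j-1}$ is nonnegative and bounded, and $L_j\to\infty$. For large $J$, define
\[
T(t)=\sum_{j>J}\delta_jt^q(1-t)^{n_j-q}\in\cone_q.
\]
On $I_i$ we have $T(t)/t^q=(L_i-L_J)_++O(1)$, uniformly in $J$, and so
\[
(g(t)-T(t))/t^q=\min\{L_i,L_J\}+O(1).
\]
Thus there is $t_0>0$ such that $g-T\asymp t^q$ on $[0,t_0]$ for every large fixed $J$. Next apply $H_q$ at a fixed interior point where $g>0$, with a fixed large $\nu$. It gives $g(t)\gtrsim(1-t)^M$ on $[t_0,1]$ for some $M$. So $T\leq g/2$ on that interval when $J$ is large.

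It follows that $g-T\asymp\min\{g,t^q\}$ on $[0,1]$. Both $g$ and $t^q$ have property $H_q$, so $g-T$ is $q$-admissible, and it is $O(t^q)$. Since $T=O((1-t)^{q+1})$, the hypotheses at the endpoint $1$ are unchanged. Treat that endpoint in the same way. After subtracting at most two members of $\cone_q$ from $g$, we are left with a function to which Proposition~\ref{sufficient} applies. Hence $g\in\cone_q$, and Proposition~\ref{series} completes the proof.
\end{proof}

\section{Multiple input dice}\label{dice}

Let $\Omega$ be a finite product of simplices, one for each of several dice, and count rolls of all the dice. Let $\mathfrak m$ send a distribution on tuples of outcomes to its marginals in $\Omega$. The reduction in \cite[Section 5]{taylor} does not use the range of the target.

\begin{corollary}\label{multiple}
A target $f:\Omega\to[0,1]$ attains $q$ if and only if the single-die target $f\circ\mathfrak m$ does. In that case, $q$ is attained by an oblivious enterprise that rolls the dice cyclically.
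\end{corollary}

\begin{proof}
Given an enterprise for $f$, answer each query with the relevant coordinate of a fresh roll of the joint die. This realizes $f\circ\mathfrak m$ with the same number of rolls. Conversely, take an oblivious enterprise for $f\circ\mathfrak m$ from Theorem~\ref{all}, and answer each query by rolling every die once. This realizes $f$ and multiplies $N$ by the number of dice.
\end{proof}

Theorems~\ref{main} and~\ref{all} therefore apply to products of simplices through $f\circ\mathfrak m$.

\section{Smoothness consequences and examples}\label{consequences}

Below exponent one, the approximation rate and the mere existence of an enterprise determine the supremum of the attainable exponents.

\begin{corollary}[Exponents below one]\label{below}
Suppose that $f:\Delta\to[0,1]$ has an enterprise, and that $E_k(f)=O(k^{-2s})$ with $0<s<1$. Then $f$ attains every $q<s$.
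\end{corollary}

\begin{proof}
We check $H_q$ for $g\in\{f,1-f\}$. Along a great circle $u(\theta)$, Bernstein's inequality bounds the second differences of $g(u(\theta)^2)$ with step $\theta$ by a constant times $\sum_jn_j^{-s}\min\{1,n_j\theta^2\}\lesssim\theta^{2s}$. Since $g\geq0$, this gives $g(x)\leq2g(y)+Cd(x,y)^{2s}$. So \eqref{harnack} holds when $\KL(x\|y)\leq\nu^{-q/s}$.

Otherwise $\nu\KL(x\|y)\geq\nu^{1-q/s}\gtrsim1+\log\nu$. We may assume that $g(x)>0$. Then some leaf contributing to $g$ uses only outcomes in $\supp x$. As there are finitely many supports, $g(y)\gtrsim\prod_{l\in\supp x}y_l^M$ for a fixed $M$. By \eqref{ratio}, each of these $y_l$ is at least $\nu^{-1}e^{-1-\nu\KL(x\|y)}$. Hence $g(y)\gtrsim e^{-C\nu\KL(x\|y)}$, which suffices because $g(x)\leq1$.
\end{proof}

The examples below show that the corollary fails at $q=s$, and that it does not extend beyond exponent one when $m\geq2$. In each of them $1-f$ is strictly positive, so only $f$ needs attention. We write $\Lambda=1+\nu\KL(x\|y)$.

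\begin{example}[The polynomials $f_k$]
Let $q=k/(k-1)\in(1,2)$ and $\sigma=y_1+y_2$. By \eqref{ratio} and Young's inequality, for $l=1,2$,
\[
|x_l-y_l|^2\leq(\sqrt{x_l}+\sqrt{y_l})^2\KL(x\|y)\lesssim e^{2\Lambda}\sigma/\nu\leq e^{2k\Lambda}\sigma^k+\nu^{-q}.
\]
Together with $x_1+x_2\leq e^\Lambda\sigma$, this gives $H_q$ for $f_k$. On the edge $p_1=0$ we have $f_k\asymp p_2^2$ and $|D^{e_1}f_k|\lesssim p_2\leq p_2^{2/k}\asymp W_0^{q-1}$. So (S) holds there and $W_{e_1}\asymp W_0$. The edge $p_2=0$ is symmetric, and $f_k>0$ on the third edge. By Theorem~\ref{main}, $f_k$ attains $k/(k-1)$.

Now let $q>k/(k-1)$. Fix a small $\eta>0$, and let $u\downarrow0$ with
\[
\nu=\eta u^{1-k},\quad h^2=u^k/\eta,\quad y=(1-2u,u,u),\quad x=(1-2u,u+h,u-h).
\]
Then $x$ is eventually $\nu$-regular and $\nu\KL(x\|y)\leq2$. But $f_k(x)\geq u^k/\eta$, $f_k(y)\asymp u^k$ and $\nu^{-q}=o(u^k)$. So $H_q$ fails.
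\end{example}

\begin{example}[Derivatives on faces are needed]
Let $f=(p_2^2+p_2(p_0-p_1)^2)/3$. We have $\sum_l(x_l-y_l)^2\lesssim\Lambda/\nu$ and $x_2\Lambda/\nu\leq\Lambda^2x_2^2+\nu^{-2}$. With \eqref{ratio}, these show that $f$ has property $H_2$. In particular, $f$ attains every $q<1$. Now let $q>1$. On the edge $p_2=0$, we have $f=0$ and $D^{e_2}f=(p_0-p_1)^2/3$. So $W_{e_2}$ vanishes at the midpoint, and (H) would force it to vanish on the whole edge. Hence $f$ attains no $q>1$.
\end{example}

\begin{example}[Coins]
We use the following sufficient condition for (E): $f$ is continuous on $[0,1]$, and $|f^{(r)}(t)|\lesssim t^{q-r}$ for an integer $r>2q$, with $f^{(r)}$ continuous on $(0,1]$. To see this, replace $f$ on $[0,k^{-2}]$ by its Taylor polynomial of degree $r$ at $k^{-2}$. The resulting $h$ satisfies $\|f-h\|\lesssim k^{-2q}$ and $t^{r/2}|h^{(r)}(t)|\lesssim k^{r-2q}$. Then apply the weighted Jackson inequality $E_k(h)\lesssim k^{-r}(\|h\|+\|(t(1-t))^{r/2}h^{(r)}\|)$, as stated in \cite[(4.2)]{taylor}.

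For any $q>0$, the function $f(t)=t^q(\sin^2(\log t)+t)/3$ therefore satisfies (E). It has a factory by \cite{keane,multi}, since $t^{q+1}/3\leq f\leq2/3$. Take $y=e^{-\pi j}$, $x=2y$ and $\nu=\lambda/y$. Then $H_q$ would give $y^q\lesssim e^{C\lambda}y^{q+1}+\lambda^{-q}y^q$. This fails for large fixed $\lambda$ as $j\to\infty$, so $f$ does not attain $q$.

Finally, let $q$ be an integer, put $L=\log(e/t)$, and let $f(t)=ct^qL(2+\sin(3\log L))$ with $c>0$ small. The same test gives (E). Since $f\asymp t^q+\sum_jt^q(1-t)^{n_j}\in\cone_q$, it also has property $H_q$. However, $f(t)/t^q$ falls by the factor $e^{\pi/3}/3<1$ each time $3\log L$ passes from $\pi/2$ to $3\pi/2$ modulo $2\pi$. These falls are unbounded, so Theorem~\ref{coin}(b) fails. Thus the restriction to noninteger $q$ in Theorem~\ref{main} cannot be dropped.
\end{example}

\section*{AI disclosure}
The results, proofs and text of this paper were produced by Claude, an AI system.

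\end{document}
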